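# A short proof of the adaptivity and optimality of the monotone least squares estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cator proved that, at a fixed point, the monotone least squares (Grenander) estimator adapts to each individual monotone function, and that no estimator has a better rate locally. We give a short proof of both statements, with the same Brownian tail bound, starting from one chord inequality. In white noise the proof takes about a page and needs no auxiliary lemma. A single martingale lemma carries it to the other three models.

## 1. The theorem

### Models

Put $\varepsilon=n^{-1/2}$. Let $W$ be two-sided standard Brownian motion and $Z$ a standard normal variable. The unknown function $f$ is nondecreasing. The four models of [1] are:

- **(W)** We observe $Y(t)=\int_0^t f+\varepsilon W(t)$ on $[-1,1]$, with $f\in L^2$.
- **(G)** We observe $Y_i=f(X_i)+e_i$, with $X_i=i/n$ and $|i|\le n$.
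- **(R)** We observe $X_i$ and $Y_i=f(X_i)+e_i$ for $1\le i\le n$. The $X_i$ are i.i.d. in $[-1,1]$ and independent of the errors. Near $0$ they have a density $g$ that is positive and continuous at $0$.
- **(D)** We observe an i.i.d. sample of size $n$ from a density $f$ on $(-\infty,1]$. This is the decreasing-density model of [1], reflected.

The errors $e_i$ are i.i.d. with mean $0$ and variance $\sigma^2\in(0,\infty)$. The estimator $\hat f$ is the left derivative of the greatest convex minorant of $Y$, of the cumulative sum diagram, or of the empirical distribution function. In (R), $\hat f(0)$ is the fitted value at the first design point $\ge0$.

We write $\|\cdot\|$ for the norm of $L^2[-1,1]$. In (D), where $f$ may be unbounded near $1$, it is the norm of $L^2[-\frac12,\frac12]$.

### The rate

Fix $f_0$, continuous at $0$, and put $\theta=f_0(0)$. In (D), assume $\theta>0$. The function
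$$F(t)=\int_0^t(f_0-\theta)$$
is convex and nonnegative, and $F(t)=o(|t|)$ at $0$.

Fix $C>0$. Let $[-\ell,r]$ be the interval of points $t$ of the domain with $F(t)\le C\varepsilon\sqrt{|t|}$, and put
$$a=C\varepsilon/\sqrt r,\qquad b=C\varepsilon/\sqrt\ell,\qquad \rho=\max(a,b).$$
Then
$$F(r)\le ar,\qquad F(-\ell)\le b\ell, \tag{1}$$
with equality unless the point is an end of the domain. These are Cator's rate equations, including his convention $a=C\varepsilon$ when $F(1)=0$.

The lengths $r,\ell$ are finite and nonincreasing in $n$. We have $a\le\max\{C\varepsilon/\sqrt t,\,F(t)/t\}$ for every $t\in(0,1]$, and similarly for $b$. Hence $\rho\to0$ and $nr,n\ell\to\infty$.

For $s\in[0,1]$ put
$$\psi_\pm(s)=\limsup_{t\downarrow0}\frac{F(\pm st)}{F(\pm t)}.$$
If $F(\pm t)=0$ for some $t>0$, put $\psi_\pm=\mathbf 1_{\{1\}}$ instead. These functions are nondecreasing, and $0\le\psi_\pm(s)\le s$ by convexity. Since $r$ decreases to the largest zero of $F$, either definition gives
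$$\limsup_n \frac{F(rs)}{ar}\le\psi_+(s)\qquad\text{for each }s\in[0,1]. \tag{2}$$

Finally, put
$$M_c=\inf_{u\le0}\,(W(u)-cu),\qquad Q_\pm(c)=P\Big(M_c\le\inf_{0\le s\le1}\big[W(s)-c(s-\psi_\pm(s))\big]\Big).$$
Let $c$ equal $C$, $C/\sigma$, $C\sqrt{g(0)}/\sigma$ and $C/\sqrt\theta$ in (W), (G), (R) and (D) respectively.

**Theorem.** *In each of the four models the following hold.*

**(A) Rate.**
$$\limsup_n P_{f_0}(\hat f(0)\ge\theta+a)\le Q_+(c),\qquad \limsup_n P_{f_0}(\hat f(0)\le\theta-b)\le Q_-(c),$$
*and $Q_\pm(c)\le1/(\sqrt{2\pi}\,c)$. For this part only, assume $r,\ell\to0$ in (R) and (D).*

**(B) Uniformity.** *Let $f_n$ be any nondecreasing functions (densities in (D)), continuous at $0$ or not, with $\|f_n-f_0\|=O(\varepsilon)$. Then $\hat f(0)-f_n(0)=O_P(\rho)$ under $P_{f_n}$.*

**(C) Optimality.** *In (G) and (R), assume that the errors have a density $\phi$ such that, for some constant $\Lambda$ and all $x$,*
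$$\int\big(\sqrt{\phi(y-x)}-\sqrt{\phi(y)}\big)^2dy\le\Lambda x^2 .$$
*Let $\alpha\in(0,1)$ and $\beta\in(0,\frac12)$. There are constants $K,\eta>0$ and nondecreasing alternatives $f_1=f_{1,n}$ (densities in (D)), with $\|f_1-f_0\|=O(\varepsilon)$, such that $\gamma_n=K\rho$ satisfies*
$$\limsup_n\ \max_{i=0,1}P_{f_i}\big(|\hat f(0)-f_i(0)|\ge\gamma_n\big)\le\alpha,$$
$$\liminf_n\ \inf_T\ \max_{i=0,1}P_{f_i}\big(|T-f_i(0)|\ge\eta\gamma_n\big)>\beta,$$
*where $T$ ranges over all estimators.*

In white noise, (A) and (C) are the main results of [1], Theorems 1.1 and 1.4. In the other models they are the theorems of Sections 4–6 there. The condition $r,\ell\to0$ appears in [1] for (D) but not for (R). Section 4 below shows that (A) is false in (R) without it.

The journal version [2] expresses optimality through uniformity over shrinking $L^2$ neighbourhoods, and (B) is a statement of that kind. The limit law in [1] is a separate result under extra regularity assumptions and is not treated here.

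### Previous work

The simplest proof of (A) and (C) that I know of is Cator's. Comparisons below refer to the text of [1].

That proof first establishes a uniform bound on $F(st)/F(t)$ for $s\le\tau<1$, with an error function. It combines this bound with the switch relation and Brownian scaling, and then removes the truncation. For optimality it repeats the scaling argument under the discontinuous alternative. Both arguments are then redone in each model, using order statistics in (R) and a coupling in (D).

Related later work proves different statements. Yang and Barber [7] give a short finite-sample analogue of the rate for subgaussian errors, with a logarithmic loss. Mallick, Sarkar and Kuchibhotla [8] obtain limit laws when the rescaled regression function converges. Cai, Low and Xia [9] obtain adaptation to individual functions for confidence intervals built from other estimators.

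The tools used here are classical. The chord inequality (3) is the min–max formula [3] with one endpoint fixed. Combining it with a maximal inequality is the method behind the risk bounds of [4, 5, 6]. The rescaling in (A) and the perturbation in (C) are Cator's, and the two-point bound is Le Cam's (see [10, Ch. 2]).

### What is new

The contribution is the proof, which makes three simplifications.

1. **Only pointwise control of $F(st)/F(t)$ is used.** Fatou's lemma turns (2) directly into (A). The uniform-convergence lemma, its error function and the truncation disappear.
2. **The estimator is not analysed separately under the alternative.** For every monotone $f$, the numbers $f(0)$ and $\hat f(0)$ lie, up to noise, between the same two local averages of $f$. Cauchy–Schwarz then handles a whole $L^2$ ball at once. In white noise this gives the stronger finite-sample bound (5).
3. **One lemma serves the three discrete models.** It gives (B). It also controls the infimum over an unbounded half-line in (A), where [1] appeals only to convergence on compact sets.

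No result of [1–9] is assumed. We use only textbook facts about Brownian motion, martingales, weak convergence and distances between measures.

## 2. Proof in white noise

Write $A[u,t]=(Y(t)-Y(u))/(t-u)$, and let $\bar f[u,t]$ be the mean of $f$ over $[u,t]$.

The line of slope $\hat f(0)$ that supports the convex minorant at $0$ lies below $Y$. It touches $Y$ at some $u\le0$ and at some $v\ge0$. Indeed, either the minorant touches $Y$ at $0$, or it is linear between two contact points on opposite sides of $0$. Hence, for every $t>0$,
$$\inf_{v\ge0}A[-t,v]\ \le\ \hat f(0)\ \le\ \sup_{u\le0}A[u,t]. \tag{3}$$
Throughout, we prove upper-tail bounds from the left contact point. Lower-tail bounds follow in the same way from the right one.

### Proof of (A)

Suppose $\hat f(0)\ge\theta+a$. The left contact point $u$ satisfies $A[u,t]\ge\theta+a$ for all $t\in(0,1]$. Since $F(u)\ge0$, this gives
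$$\varepsilon W(u)-au\le\varepsilon W(t)-at+F(t)\qquad(0\le t\le r).$$
Rescale time by $r$ and divide by $\varepsilon\sqrt r=ar/C$. By Brownian scaling, $P_{f_0}(\hat f(0)\ge\theta+a)\le P(E_n)$, where
$$E_n=\Big\{M_C\le W(s)-Cs+C\,\frac{F(rs)}{ar}\ \text{ for all }s\in[0,1]\Big\}.$$
Define all the $E_n$ with one Brownian motion. If infinitely many occur, then (2) gives $M_C\le W(s)-Cs+C\psi_+(s)$ for each $s$. By Fatou's lemma,
$$\limsup_n P(E_n)\le P(\limsup_n E_n)\le Q_+(C).$$

The variable $-M_c$ is exponential with mean $1/(2c)$. It is independent of $-\min_{[0,1]}W$, which has the law of $|Z|$ and so has density at most $\sqrt{2/\pi}$. As $\psi_\pm(s)\le s$,
$$Q_\pm(c)\le P\Big(-\min_{[0,1]}W\le-M_c\Big)\le\frac{\sqrt{2/\pi}}{2c}=\frac1{\sqrt{2\pi}\,c}.\qquad\square$$

### Proof of (B)

Let $f$ be any nondecreasing function in $L^2$, and fix $t\in(0,1]$. For $u\le0$ we have $\bar f[u,t]\le\bar f[0,t]$. With the Brownian motion $B(x)=W(t)-W(t-x)$, inequality (3) therefore gives
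$$\hat f(0)\le\bar f[0,t]+\varepsilon\sup_{x\ge t}\frac{B(x)}x .$$
By time inversion, this supremum is the maximum of a Brownian motion on $[0,1/t]$, so it has the law of $|Z|/\sqrt t$. Thus
$$P_f\big(\hat f(0)\ge\bar f[0,t]+z\varepsilon/\sqrt t\,\big)\le P(|Z|\ge z)\qquad(z>0). \tag{4}$$

Now let $\|f-f_0\|\le\lambda C\varepsilon$, with $\lambda\ge1$. By (1), Cauchy–Schwarz and monotonicity,
$$\theta-2\lambda b\le\bar f[-\ell,0]\le f(0)\le\bar f[0,r]\le\theta+2\lambda a .$$
Apply (4) with $t=r$ and $z=\lambda C$, and its mirror image with $t=\ell$. Outside an event of probability at most $2P(|Z|\ge\lambda C)$, we get $\theta-3\lambda b<\hat f(0)<\theta+3\lambda a$. So, for every $n$,
$$\sup_{\|f-f_0\|\le\lambda C\varepsilon}P_f\big(|\hat f(0)-f(0)|\ge5\lambda\rho\big)\le2P(|Z|\ge\lambda C). \tag{5}$$
Taking $\lambda$ large gives (B). $\square$

### Proof of (C)

For $\delta\in(0,1]$ put
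$$h=\begin{cases}(\theta+\delta a-f_0)_+\,\mathbf 1_{\{t\ge0\}}&\text{if }a\ge b,\\[2pt] -(f_0-\theta+\delta b)_+\,\mathbf 1_{\{t\le0\}}&\text{if }a<b.\end{cases}$$
Then $f_1=f_0+h$ is nondecreasing. If $r<1$, then $f_0(r)-\theta\ge F(r)/r=a$. So in the first case $h$ vanishes outside $[0,r]$, and likewise in the second it vanishes outside $[-\ell,0]$. If $w$ is the length of the relevant window, then
$$|h|\le|h(0)|=\delta\rho,\qquad \rho^2w=C^2\varepsilon^2,\qquad \|h\|\le\delta C\varepsilon. \tag{6}$$

Put $\Delta=|f_1(0)-f_0(0)|$. For any estimator $T$, the two events $\{|T-f_i(0)|<\Delta/2\}$ are disjoint. Hence
$$\max_{i=0,1}P_{f_i}\big(|T-f_i(0)|\ge\Delta/2\big)\ge\tfrac12(1-\mathrm{TV}), \tag{7}$$
where $\mathrm{TV}=\sup_E|P_{f_0}(E)-P_{f_1}(E)|$.

The Kullback–Leibler divergence is $\|h\|^2/(2\varepsilon^2)$, so Pinsker's inequality gives $\mathrm{TV}\le\delta C/2$. Fix $\delta$ with $\frac12(1-\delta C/2)>\beta$. By (B), the first inequality of (C) holds for some $K$. By (7), the second holds with $\eta=\delta/(2K)$. $\square$

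This completes the proof of Theorems 1.1 and 1.4 of [1].

## 3. The other three models

For an interval $I$, let $N(I)$ be the number of design or sample points in $I$.

- In (G) and (R), let $A(I)$ and $\bar f(I)$ be the means of $Y_i$ and of $f(X_i)$ over $X_i\in I$. Put $V(I)=\sigma^2/N(I)$.
- In (D), let $A(I)=N(I)/(n|I|)$ and let $\bar f(I)$ be the Lebesgue mean of $f$. Put $V(I)=\bar f(I)/(n|I|)$.

The supporting-line argument again gives (3), almost surely. In regression it requires a design point in $[0,t]$, which has probability tending to one for the windows used below. Tied design points, possible only away from $0$, are listed in a fixed order, and the far end of an interval may cut through a tie.

**Lemma.** *Fix an interval $I$ with $0<V(I)<\infty$, and let $J$ range over $I$ and its extensions to the left. For $x>0$, conditionally on the design in (R),*
$$P_f\Big(\sup_JA(J)\ge\bar f(I)+x\Big)\le V(I)/x^2 .$$
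*For extensions to the right, the same bound holds for $P_f(\inf_JA(J)\le\bar f(I)-x)$.*

*Proof.* Put $\xi_J=A(J)-\bar f(J)$ in regression, and
$$\xi_J=\bar f(I)\Big(\frac{N(J)}{EN(J)}-1\Big)$$
in (D). For left extensions $\bar f(J)\le\bar f(I)$, so $A(J)\le\bar f(I)+\xi_J$. For right extensions both inequalities reverse.

As $J$ shrinks to $I$, $\xi_J$ is a martingale. In regression this holds because the errors in $J$ are exchangeable, given their sum and the errors outside $J$. In (D), given the counts in $J$ and all larger intervals, the count in $J'\subset J$ is binomial with parameters $N(J)$ and $EN(J')/EN(J)$.

In both cases $E\xi_I^2\le V(I)$. The Kolmogorov–Doob inequality $P(\sup_J|\xi_J|\ge x)\le E\xi_I^2/x^2$ finishes the proof. $\square$

### Proof of (B)

Put $t=\min(r,1)/4$, which is of order $r$, and $I=[0,t]$. By monotonicity, (1) and Cauchy–Schwarz,
$$f_n(t)\le\frac1t\int_t^{2t}f_n\le\theta+\frac{F(r)}t+\frac{\|f_n-f_0\|}{\sqrt t}=\theta+O(a).$$
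So $f_n(0)$ and $\bar f_n(I)$ are at most $\theta+O(a)$. Since $nt\to\infty$, we also have $V(I)=O_P(1/(nt))=O_P(a^2)$. By (3) and the Lemma, $\hat f(0)\le\theta+O_P(a)$.

In the same way, $f_n(0)\ge\theta-O(b)$ and $\hat f(0)\ge\theta-O_P(b)$. $\square$

### Proof of (C)

Use the same $h$. By (B) and (7), it suffices to find $f_1$ with $\|f_1-f_0\|=O(\varepsilon)$ such that, for large $n$,
$$\Delta\ge k_1\delta\rho,\qquad \mathrm{TV}\le k_2\delta,$$
with positive constants $k_1,k_2$ independent of $n$ and $\delta$. Recall that $\mathrm{TV}^2$ is at most the squared Hellinger distance $H^2=\int(\sqrt{dP_{f_1}}-\sqrt{dP_{f_0}})^2$, which is subadditive over independent observations.

*Regression.* Take $f_1=f_0+h$. The window contains $O(nw)$ design points on average, so (6) gives
$$H^2\le\Lambda\sum_iE\,h(X_i)^2=O(\delta^2\rho^2nw)=O(\delta^2).$$

*Density.* Take $f_1=(f_0+h)/(1+m)$, where $m=\int h$. Once $\rho\le\theta$, we have
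$$|h|\le\delta\rho f_0/\theta .$$
On the right this holds because $f_0\ge\theta$. On the left it holds because $(y-\theta+\delta\rho)_+\le\delta\rho y/\theta$ for $0\le y\le\theta$.

Let $p<1$ be the larger of the masses that $f_0$ puts on the two sides of $0$. Then $\theta|m|\le p\delta\rho\to0$. So for large $n$, $f_1$ is a nondecreasing density, and
$$\Delta=\frac{|h(0)-\theta m|}{1+m}\ge\frac{1-p}2\,\delta\rho,$$
$$H^2\le n\int\frac{(f_1-f_0)^2}{f_0}=n\,\frac{\int h^2/f_0-m^2}{(1+m)^2}\le\frac{4n\delta^2\rho^2w}{\theta}=\frac{4\delta^2C^2}\theta .$$
Finally, $|m|\le\rho w=O(\varepsilon)$ and (6) give $\|f_1-f_0\|=O(\varepsilon)$. $\square$

### Proof of (A)

Fix a finite set $S\subset(0,1)$ and $L\ge3$. In (G), continue the grid, the errors and $f_0$ (as a constant) beyond $\pm1$. This only enlarges the supremum in (3). We claim that, in the uniform norm over $(u,s)\in[-L,0]\times S$,
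$$\frac{(A-\bar f_0)[ru,rs]}a\ \Rightarrow\ \frac{W(s)-W(u)}{c\,(s-u)},\qquad \frac{\bar f_0[ru,rs]-\theta}a\le\frac{\psi_+(s)}{s-u}+o_P(1). \tag{8}$$

*Regression.* Put $g(0)=1$ in (G). By Chebyshev's inequality and monotonicity in $u$, $N[ru,rs]/(nrg(0))\to s-u$ uniformly in probability. The first claim is then Donsker's theorem for the errors, which remain i.i.d. when listed in design order.

For the second claim, drop the nonpositive terms with $X_i<0$, and use (2) together with
$$\sum_{0\le X_i\le rs}(f_0(X_i)-\theta)=ng(0)F(rs)+o_P(nra).$$
This identity holds because the summands are bounded and $nra=C^2/a\to\infty$. In (G), the monotone Riemann sum has error $O(1)$. In (R), the sum has mean $(1+o(1))ng(0)F(rs)$ and variance $O(nra)$.

*Density.* The second claim follows from (2) and $F\ge0$. The first says that $(N-EN)[ru,rs]/\sqrt{\theta nr}\Rightarrow W(s)-W(u)$. To see this, condition on the number of points in $[-Lr,r]$. After rescaling, these points are i.i.d. with a distribution function tending uniformly to the uniform one. Donsker's theorem for empirical processes gives a Brownian bridge. Since $r\to0$ and $nr\to\infty$, the central limit theorem for the total count supplies the independent normal endpoint that turns the bridge into Brownian motion. This proves (8).

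Now apply the Lemma with $I=[-Lr,rs]$ and $x=a/2$. By (8), $\bar f_0(I)\le\theta+a/2$ with probability tending to one. Also $V(I)/a^2\to1/(c^2(L+s))$ in probability. Hence
$$\limsup_nP\Big(\sup_{u\le-L}A[ru,rs]\ge\theta+a\Big)\le\frac4{c^2L}.$$

By (3), $\hat f(0)\ge\theta+a$ forces $\sup_{u\le0}A[ru,rs]\ge\theta+a$ for every $s\in S$. Use the last display for $u\le-L$, and use (8) with the portmanteau theorem for $u\in[-L,0]$. This gives
$$\limsup_nP_{f_0}(\hat f(0)\ge\theta+a)\le P\big(M_c\le W(s)-c(s-\psi_+(s))\text{ for all }s\in S\big)+\frac{4|S|}{c^2L}.$$

Let $L\to\infty$, and then let $S$ increase to $\mathbb Q\cap(0,1)$. The inequality inside the probability passes from rational $s$ to every $s\in(0,1]$ by approximation from the left, since $W$ is continuous and $\psi_+$ is nondecreasing. It is trivial at $s=0$. So the limit is $Q_+(c)$. $\square$

## 4. Two remarks

**Moments.** In white noise, (4) with $t=r$ shows that $(\hat f(0)-\theta)_+$ is stochastically at most $a(1+|Z|/C)$. Together with the lower tail, this gives, for all $n$ and all $q>0$,
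$$E_{f_0}|\hat f(0)-\theta|^q\le(a^q+b^q)\,E(1+|Z|/C)^q .$$
The moment bounds in [1, §3.1] require $\psi_+(s)<s$ for some $s$. No such condition is needed here.

**The condition $r\to0$ cannot be dropped from (A) in model (R).** Let $f_0$ vanish on $[-\frac12,\frac12]$ and increase strictly elsewhere, so that $a\sim C\sqrt{2/n}$. Let the design be uniform on $[-d,d]$, with $d<\frac12$. By (3) and Donsker's theorem,
$$\sqrt n\,\hat f(0)\ge\sqrt n\,\inf_{v\ge0}A[-d,v]\ \Rightarrow\ \sigma\min_{1/2\le x\le1}\frac{W(x)}x .$$
So $\liminf_nP(\hat f(0)\ge a)$ is at least a positive number that does not depend on $d$. But $g(0)=1/(2d)$, so $Q_+(c)\to0$ as $d\to0$. Theorem 5.1 of [1] therefore fails as stated for small $d$. The rate $\rho$ and its optimality are unaffected, since (B) and (C) do not use the condition.
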